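\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{{C\ell}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}'}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Sharp integrability by compensation\\ for the Dirac equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
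\maketitle

{\bf Abstract :} {\it Da Lio, Rivi\`ere and Wettstein proved in dimensions $m=3,4$ that the $L^{m/(m-1)}$ solutions of a critical Dirac system with spatially curl-free potential belong to $L^p_{loc}$ for all finite $p$. We show that in every dimension $m\ge2$ all distributional solutions are locally bounded and have continuous modulus. The potential is only required to lie in a quadratic Kato class, which contains the Lorentz space $L^{(m,2)}$. We also show that for $m\ge 3$ there is in general no gain of integrability for potentials in $L^{(m,q)}$ with $q>2$. This answers in the negative their question on $L^m$ potentials. For these potentials we find the sharp order of the extra integrability of the solution which restores the result.}

\tableofcontents

\section{Introduction}

This paper is concerned with linear elliptic systems which are critical for Calder\'on--Zygmund theory, but whose solutions are regular because of the algebraic form of the potential. The model case is the system
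\begin{equation}\label{riv}
-\Delta u=\Omega\cdot\nabla u
\end{equation}
in two dimensions, with $\Omega\in L^2$ antisymmetric, treated by Rivi\`ere in \cite{Riv}. A first order system in the plane with the same behaviour was found by Da Lio and Rivi\`ere \cite{DLR}. Together with Wettstein they extended it to dimensions $3$ and $4$ in \cite{DLRW}, using Clifford algebras.

Let $\Cl_m$ be the real algebra with unit $e_0=1$ generated by $e_1,\dots,e_m$, subject to $e_ie_j+e_je_i=-2\delta_{ij}$. Let $a\mapsto\hat a$ be the automorphism with $\hat e_i=-e_i$ for $i\ge1$. We identify $x\in\R^m$ with the paravector $\sum_{j=0}^{m-1}x_je_j\in\Cl_{m-1}\subset\Cl_m$, and we set $m'=m/(m-1)$ and
\[
\p_L=\p_{x_0}-\sum_{i=1}^{m-1}e_i\p_{x_i},\qquad
\curl\beta=\big(\p_{x_i}\beta_j-\p_{x_j}\beta_i\big)_{1\le i<j\le m-1}.
\]
For an open set $U\subset\R^m$ and $\beta\in L^1_{loc}(U,\R^m)$, the system in question is
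\begin{equation}\label{main}
\p_L\f=\begin{pmatrix}0&\beta\\-\beta&0\end{pmatrix}\hat\f,\qquad
\f=(\f^1,\f^2)\colon U\to\Cl_{m-1}\times\Cl_{m-1}.
\end{equation}
By a {\it solution} we mean a map $\f\in L^1_{loc}(U)$ with $|\beta||\f|\in L^1_{loc}(U)$ which satisfies \eqref{main} in $\mathcal D'(U)$. The modulus of the right-hand side is exactly $|\beta||\f|$, so this only asks that $\f$ and the right-hand side be locally integrable.

\begin{Th}[Theorem 2 in \cite{DLRW}]\label{old}
Let $m\in\{3,4\}$ and let $\beta\in W^{1,m/2}_{loc}(\R^m,\R^m)$ satisfy $\curl\beta=0$. Every solution $\f\in L^{m'}(\R^m)$ of \eqref{main} belongs to $L^p_{loc}$ for all $p<\infty$.\hfill$\Box$
\end{Th}

The proof in \cite{DLRW} works for $\beta$ in the Lorentz space $L^{(m,2)}_{loc}$. It constructs a gauge by means of the quaternions. An extension to $m\le8$ by means of the octonions, due to Wettstein, is reported in \cite[Section 5]{DLRW}, where it is also explained why the method stops there. Arbitrary dimensions are left open, and \cite[Remark 3]{DLRW} asks whether $\beta\in L^m_{loc}$ is enough. We settle both questions.

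For $0<\alpha<m$ we write $I_\alpha F(x)=\int|x-y|^{\alpha-m}|F(y)|\,dy$. We shall use the {\it Kato norm} and the {\it quadratic Kato norm}
\[
\|F\|_{\K}=\sup_{x\in\R^m}I_1F(x),\qquad
\|F\|_{\Q}^2=\sup_{x\in\R^m}\iint\frac{|F(y)|\,|F(z)|\ dy\,dz}{|y-z|^{m-1}\max(|x-y|,|x-z|)^{m-1}}.
\]
Both are invariant under the scaling $\beta\mapsto\rho\beta(\rho\,\cdot)$ of the equation. We say that $F\in\Q_{loc}(U)$ if $\|F\one_{B_\rho(a)}\|_\Q\to0$ as $\rho\to0$ for each $a\in U$, and we define $\K_{loc}(U)$ in the same way. By Appendix \ref{appQ},
\[
L^{(m,1)}_{loc}\subset\K_{loc}\subset\Q_{loc},\qquad L^{(m,2)}_{loc}\subset\Q_{loc}.
\]
For $m\ge3$, $\Q_{loc}$ also contains every $F$ such that $|F|^2$ lies in the local Kato class of Schr\"odinger theory \cite{AS}. The following is our main result.

\begin{Th}\label{mainth}
Let $m\ge2$ and $\beta\in\Q_{loc}(U)$. Assume that $\curl\beta=0$ or, more generally, that
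\begin{equation}\label{curlA}
(\curl\beta)_{ij}=\dv A_{ij}\quad\mbox{in }\mathcal D'(U),\qquad 1\le i<j\le m-1,
\end{equation}
for some vector fields $A=(A_{ij})\in\K_{loc}(U)$. Then every solution $\f$ of \eqref{main} belongs to $L^\infty_{loc}(U)$, and $|\f|$ is continuous. If $\beta\in L^{(m,2)}_{loc}(U)$, then also $\nabla\f\in L^{(m,2)}_{loc}(U)$.\hfill$\Box$
\end{Th}

The corresponding $\eps$-regularity estimate is Proposition \ref{epsreg}. In the Lorentz scale, neither the assumption on $\beta$ nor the one on its curl can be weakened.

\begin{Th}\label{counter}
Let $m\ge3$. In each of the following classes there is a compactly supported $\beta$ for which \eqref{main} has a solution $\f\in L^{m'}(\R^m)$ that lies in no $L^p_{loc}(\R^m)$ with $p>m'$:
\begin{itemize}
\item[(a)] $\curl\beta=0$, and $\beta\in L^{(m,q)}$, $\nabla\beta\in L^{(m/2,q)}$ for every $q>2$;
\item[(b)] $\beta\in L^{(m,q)}$, $\nabla\beta\in L^{(m/2,q)}$ for every $q>1$.\hfill$\Box$
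\end{itemize}
\end{Th}

Some compensation nevertheless survives for $q>2$, and in particular for $\beta\in L^m$.

\begin{Th}\label{orlicz}
Let $m\ge3$, $2<q<\infty$ and $\gamma=1-2/q$. Let $\beta\in L^{(m,q)}_{loc}(U)$ satisfy $\curl\beta=0$. If $\f$ is a solution of \eqref{main} and
\begin{equation}\label{orl}
|\f|^{m'}\exp\big(\delta\log^\gamma(e+|\f|)\big)\in L^1_{loc}(U)\qquad\mbox{for some }\delta>0,
\end{equation}
then $\f\in L^p_{loc}(U)$ for all $p<\infty$. The statement is false for every $\gamma\in(0,1-2/q)$.\hfill$\Box$
\end{Th}

\begin{Rm}
Let $m\ge3$ and $1\le s\le q\le\infty$. By Theorems \ref{mainth} and \ref{counter}, the assumptions $\beta\in L^{(m,q)}_{loc}$ and \eqref{curlA} with $A\in L^{(m,s)}_{loc}$ imply a gain of integrability for all $L^{m'}$ solutions if and only if $q\le2$ and $s=1$. In particular Theorem \ref{old} fails for $\beta\in L^m$ in every dimension $m\ge3$. With the hypothesis $\beta\in W^{1,m/2}$ it fails in every dimension $m\ge5$, by (a) with $q=m/2$.\hfill$\Box$
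\end{Rm}

\begin{Rm}
For the local boundedness of solutions, $L^{(m,2)}$ is the largest admissible rearrangement invariant space (Proposition \ref{ri}). The class $\Q_{loc}$ is not rearrangement invariant, and it allows singularities along subspaces. We do not claim that it is necessary for each individual potential.\hfill$\Box$
\end{Rm}

\begin{Rm}
The solution itself need not be continuous. An example near the origin is $\beta=\p_L\alpha\in L^{(m,2)}$ and $\f=(\cos\alpha,-\sin\alpha)$, with $\alpha=\log\log(1/|x|)$. Note also that for $m=2$ the curl condition is empty and $L^{(m,2)}=L^2$.\hfill$\Box$
\end{Rm}

As in \cite{DLRW} we combine the two components into one. With $\g=\f^1-\f^2e_m\in\Cl_m$ we have $|\g|=|\f|$, and \eqref{main} is equivalent to
\begin{equation}\label{eqg}
\p_L\g=\beta e_m\,\g.
\end{equation}
We use no gauge. We follow instead the average of $\g$ over $B_r(x)$ as $r$ varies. It solves a linear ordinary differential equation, up to an error which is quadratic in $\beta$. The symmetric part of the matrix of this equation is an average of $\curl\beta$. So the average may rotate, but its length is almost constant. This produces bounded solutions of the adjoint equation, and we use them as test functions.

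The reduction to a dynamical system for averages, with a square-Dini error, is an idea of Maz'ya and McOwen \cite{MM} for scalar second order equations. Duality is a standard tool for very weak solutions, see Brezis \cite{Bre}. The exponent $(m,2)$ has appeared for other systems, which were treated by gauge methods. Martino and Schikorra \cite{MS1} proved continuity for $m$-Laplace systems with antisymmetric potential in $L^{(m,2)}$, under an $L^{(m,1)}$ condition on its curl part. Counterexamples in $L^m$ for those systems are given in \cite{MS2,Sch}. For \eqref{riv} in dimension $m\ge3$, Bayer \cite{Bay} proved continuity when $\Omega\in L^{(m,2)}$ and showed that the index $2$ is optimal; see also the work of Guo and Xiang cited there.

Throughout, $L^p_c$ denotes the compactly supported functions in $L^p(\R^m)$, and $E(x)=x/(|S^{m-1}||x|^m)$ is the fundamental solution of $\p_L$. The algebraic identities that we need are collected in Appendix \ref{appC}, and the properties of $\|\cdot\|_\Q$ in Appendix \ref{appQ}.

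\section{A Bootstrap Test in Arbitrary Dimension}\label{boot}

In this section and the next, $C$ depends only on $m$. Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Let $\zeta\in C^\infty_c(B_1)$ be the radial function with $\nabla\zeta(x)=-x\varphi(x)$. We set $\varphi_r=r^{-m}\varphi(\cdot/r)$ and $\zeta_r=r^{-m}\zeta(\cdot/r)$, and for a $\Cl_m$-valued map $u$ we write $u_r=\varphi_r*u$. The size of a potential is measured by
\[
[\beta]=\|\beta\|_\Q+\sup_{x\in\R^m}\int_0^\infty r\,|\zeta_r*\curl\beta(x)|\,dr.
\]
We first study the global equation
\begin{equation}\label{inteq}
u=E*(\beta e_mu+h).
\end{equation}

\begin{Th}\label{global}
There is $\eps_1=\eps_1(m)>0$ such that the following holds for all $\beta\in L^1_c$ with $[\beta]\le\eps_1$ and all $h\in L^1_c$.
\begin{itemize}
\item[(i)] If $\|h\|_\K<\infty$, then \eqref{inteq} has a unique solution $u\in L^\infty(\R^m)$, and $\|u\|_{L^\infty}\le C\|h\|_\K$.
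\item[(ii)] If $u$ is any solution of \eqref{inteq} with $|\beta||u|\in L^1$, then
\[
\int|u||\psi|\le C\|h\|_{L^1}\|\psi\|_\K\qquad\mbox{for all }\psi\in L^\infty_c.
\]
In particular $u\equiv0$ if $h=0$.\hfill$\Box$
\end{itemize}
\end{Th}

\subsection{Evolution of the Averages}

Let $G\in L^1_c$, $u=E*G$ and $P_r(z)=r(r+|z|)^{-m}$. If $|x-y|\le r$ and $I_1G(y)<\infty$, then
\begin{equation}\label{star}
|u(y)-u_r(x)|\le C_0\,I_1(G\one_{B_{2r}(x)})(y)+C_0\,P_r*|G|(x),\qquad C_0=C_0(m).
\end{equation}
Indeed $|\varphi_r*E|\le Cr^{1-m}$, and $\varphi_r*E=E$ outside $B_r$ because $E$ is harmonic away from $0$. So the kernel $E(y-z)-(\varphi_r*E)(x-z)$ is bounded by $CP_r(x-z)$ if $|x-z|\ge2r$, and by $C|y-z|^{1-m}+Cr^{1-m}$ otherwise.

The compensation is contained in the next lemma.

\begin{Lm}\label{key}
Let $G\in L^1_c$ and $u=E*G$, let $x$ be a Lebesgue point of $u$, and let $s>0$. Suppose that on $B_s(x)$ we have $|u|\le M$ and $G=\beta e_mu+h$, with $\beta$ integrable there. Then
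\[
\big||u(x)|-|u_s(x)|\big|\le CM\int_0^sr\,|\zeta_r*\curl\beta(x)|\,dr+C\|\beta\one_{B_s(x)}\|_\Q\|G\|_\Q+C\|h\|_\K.
\]
\end{Lm}

\begin{pf}{Lemma \ref{key}}
Since $\varphi$ is radial,
\[
\sum_{j=0}^{m-1}\p_{z_j}(z\varphi_r)\,\hat e_j=m\varphi_r+z\cdot\nabla\varphi_r=-r\p_r\varphi_r.
\]
As $\sum_j\hat e_j\p_{x_j}u=\p_Lu=G$, this gives
\begin{equation}\label{ode}
\p_ru_r(x)=\frac1r\int\varphi_r(x-y)\,(y-x)\,G(y)\,dy.
\end{equation}
Let $r<s$ and $\xi=u_r(x)$. We insert $G=\beta e_m\xi+\beta e_m(u-\xi)+h$ in \eqref{ode} and take the scalar product with $\xi$. By \eqref{sym} and the identity $(y-x)_i\varphi_r(x-y)=r^2(\p_i\zeta_r)(x-y)$, the first term contributes
\[
r\sum_{1\le i<j\le m-1}\zeta_r*(\curl\beta)_{ij}(x)\ \langle e_ie_je_m\xi,\xi\rangle.
\]
Hence the locally Lipschitz function $r\mapsto|u_r(x)|$ satisfies, for a.e.\ $r<s$,
\[
\big|\p_r|u_r(x)|\big|\le CMr\,|\zeta_r*\curl\beta(x)|+Cr^{-m}\int_{B_r(x)}\big(|\beta|\,|u-u_r(x)|+|h|\big)\,dy.
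\]
We integrate over $(0,s)$. The term with $h$ gives at most $CI_1h(x)$. By \eqref{star}, in the notation of Appendix \ref{appQ}, the term with $|\beta|$ gives at most
\[
C\int_0^sr^{-m}\,\E\big(\beta\one_{B_r(x)},G\one_{B_{2r}(x)}\big)\,dr+C\int_0^s\vartheta_\beta(x,r)\ P_r*|G|(x)\,\frac{dr}r.
\]
By the Cauchy--Schwarz inequality both integrals are at most $C\|\beta\one_{B_s(x)}\|_\Q\|G\|_\Q$. For the first we use \eqref{Qform}, and for the second \eqref{theta} and \eqref{Pr}.
\end{pf}

\subsection{Construction of Bounded Solutions}

\begin{pf}{Theorem \ref{global}(i)}
Let $u$ be a bounded solution and $G=\beta e_mu+h$. Then $\|G\|_\Q\le\eps_1\|u\|_{L^\infty}+\|h\|_\K$, and $|u_s|\le Cs^{1-m}\|G\|_{L^1}$. Letting $s\to\infty$ in Lemma \ref{key} gives
\[
\|u\|_{L^\infty}\le C(\eps_1+\eps_1^2)\|u\|_{L^\infty}+C(1+\eps_1)\|h\|_\K.
\]
For small $\eps_1$ this proves the estimate, and therefore uniqueness.

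If $\beta$ is smooth, the operator $u\mapsto E*(\beta e_mu)$ is compact on $L^\infty(\R^m)$: the image of the unit ball is bounded, equicontinuous and uniformly $O(|x|^{1-m})$ at infinity. Existence then follows from the Fredholm alternative.

In general let $\beta^k=\varphi_{1/k}*\beta$. Minkowski's inequality gives $[\beta^k]\le[\beta]$, so the corresponding solutions $u^k$ are uniformly bounded. The maps $\beta^ke_mu^k$ are bounded in $L^1$ and supported in a fixed ball. Since $E\in L^1_{loc}$, the sequence $u^k$ is precompact in $L^1_{loc}$, and a subsequence converges a.e.\ to a bounded map $u$. Along it $\beta^ke_mu^k\to\beta e_mu$ in $L^1$, so $u$ solves \eqref{inteq}.
\end{pf}

\subsection{Approximation of Distributional Solutions}

We want to test an arbitrary solution against a map which is bounded but possibly discontinuous. This needs two lemmas. In both, $\beta\in L^1_c$, $\kappa=\|\beta\|_\Q<\infty$ and $d\mu=|\beta|\,dx$. The last step of the first is the usual weak maximum principle argument, compare \cite{QV}.

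\begin{Lm}\label{weak}
For all $G\in L^1(\R^m)$ and $\lambda>0$ we have $\lambda\,\mu(\{I_1G\ge\lambda\})\le C\kappa\|G\|_{L^1}$.
\end{Lm}

\begin{pf}{Lemma \ref{weak}}
Let $Z=\{I_1G\ge\lambda\}$, and assume $\mu(Z)>0$. If $|x-y|\le|x-z|$, then $\max(|z-x|,|z-y|)\le2|x-z|$. We use the symmetry in $y,z$ and then integrate first in $x,y$:
\[
\int_Z\big(I_1(\beta\one_Z)\big)^2d\mu\le2\iiint_{Z^3\cap\{|x-y|\le|x-z|\}}\frac{d\mu(x)\,d\mu(y)\,d\mu(z)}{|x-y|^{m-1}|x-z|^{m-1}}\le2^m\kappa^2\mu(Z).
\]
By Chebyshev's inequality there is a compact $Z'\subset Z$ with $\mu(Z')\ge\mu(Z)/3$ on which $I_1(\beta\one_Z)\le C\kappa$. Given $x\in\R^m$, let $x'$ be a nearest point of $Z'$. Then $|x'-y|\le2|x-y|$ for $y\in Z'$, so $I_1(\beta\one_{Z'})(x)\le2^{m-1}I_1(\beta\one_Z)(x')\le C\kappa$. Therefore
\[
\tfrac13\lambda\,\mu(Z)\le\int_{Z'}I_1G\,d\mu=\int|G|\,I_1(\beta\one_{Z'})\,dx\le C\kappa\|G\|_{L^1}.
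\]
This proves the lemma.
\end{pf}

\begin{Lm}\label{moll}
Let $G\in L^1_c$ and $u=E*G$. If $u\in L^1(\mu)$, then $u_r\to u$ in $L^1(\mu)$ as $r\to0$.
\end{Lm}

\begin{pf}{Lemma \ref{moll}}
Since $u_r\to u$ a.e.\ and $\mu$ is finite, by Vitali's theorem it suffices to show that
\begin{equation}\label{ui}
\lim_{\lambda\to\infty}\ \limsup_{r\to0}\int(|u_r|-\lambda)_+\,d\mu=0.
\end{equation}
Put $p_r=C_0P_r*|G|$. By \eqref{theta} and \eqref{Pr}, $P_r*|\beta|$ is bounded by $C\kappa$ and tends to $0$ pointwise. Hence $\int p_r\,d\mu=C_0\int|G|\,(P_r*|\beta|)\,dx\to0$.

For $r<1$, tile $\R^m$ by cubes $Q$ of diameter $r$, and keep those which meet the support of $\beta$. Their $2r$-neighbourhoods $Q^*$ have bounded overlap and lie in a fixed ball $B$. Let $a_Q=\sup_Q(|u_r|-p_r)_+$. By \eqref{star},
\[
a_Q\le|u(y)|+C_0I_1(G\one_{Q^*})(y)\qquad\mbox{for a.e. }y\in Q.
\]
At each such $y$ one of the two terms is at least $a_Q/2$. So Chebyshev's inequality and Lemma \ref{weak} give
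\[
a_Q\,\mu(Q)\le C\int_{Q^*}\Phi\,dx,\qquad\Phi=|\beta||u|+\kappa|G|\in L^1(\R^m).
\]
Let $Y$ be the union of the $Q^*$ with $a_Q>\lambda$. Since $|u_r|\le a_Q+p_r$ on $Q$, we obtain
\[
\int(|u_r|-\lambda)_+\,d\mu\le\int p_r\,d\mu+C\int_Y\Phi\,dx.
\]
Finally $a_Q|Q|\le C\int_{Q^*}|u|$, so that $|Y|\le C\lambda^{-1}\|u\|_{L^1(B)}$ uniformly in $r$. The absolute continuity of the integral of $\Phi$ yields \eqref{ui}.
\end{pf}

\subsection{The Duality Argument}

\begin{pf}{Theorem \ref{global}(ii)}
Let $\psi\in L^\infty_c$. Since $[\hat\beta]=[\beta]$, part (i) provides $v$ with
\begin{equation}\label{adj}
v=E*H,\qquad H=\hat\beta e_mv+\psi,
\end{equation}
and $\|v\|_{L^\infty}\le C\|\psi\|_\K$. Let $G=\beta e_mu+h$. As $G_r\in L^\infty_c$ and $H\in L^1_c$, identity \eqref{fub} applies and gives
\[
\int\langle G_r,e_mv\rangle=-\int\langle u_r,\ \beta e_m(e_mv)+e_m\psi\rangle.
\]
We let $r\to0$, using Lemma \ref{moll} on the right. Because $\beta e_m$ is skew-symmetric, the two terms containing $\beta$ cancel, and there remains
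\begin{equation}\label{dual}
\int\langle u,e_m\psi\rangle=-\int\langle h,e_mv\rangle.
\end{equation}
The right-hand side is at most $C\|h\|_{L^1}\|\psi\|_\K$. To conclude we replace $\psi$ by a map of the same modulus such that $\langle u,e_m\psi\rangle=|u||\psi|$.
\end{pf}

\section{Proof of the Main Theorem \ref{mainth}}

\begin{Prop}\label{epsreg}
There is $\eps_0=\eps_0(m)>0$ with the following property. If \eqref{curlA} holds in $B_1$ and $\|\beta\one_{B_1}\|_\Q+\|A\one_{B_1}\|_\K\le\eps_0$, then every solution of \eqref{main} in $B_1$ satisfies
\[
\|\f\|_{L^\infty(B_{1/2})}\le C\|\f\|_{L^1(B_{3/4})}.
\]
\end{Prop}

\begin{pf}{Proposition \ref{epsreg}}

\noindent{\bf Step 1.} Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Then $\curl(\eta\beta)=\dv(\eta A)+F$ with $|F|\le C(|A|+|\beta|)\one_{B_1}$, so $\|F\|_\Q\le C\eps_0$. For $r\le1$ we get from \eqref{theta}
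\[
r\,|\zeta_r*\curl(\eta\beta)(x)|\le Cr^{-m}\int_{B_r(x)}|\eta A|+C\eps_0.
\]
For $r\ge1$ the left-hand side is at most $Cr^{-m}\|\eta\beta\|_{L^1}\le C\eps_0r^{-m}$. Integrating in $r$ gives $[\eta\beta]\le C\eps_0$. So Theorem \ref{global} applies to $\eta\beta$ if $\eps_0$ is small.

\medskip\noindent{\bf Step 2.} For $h\in L^{m+1}(B_1)$, extended by zero, we have $\|h\|_\K\le C\|h\|_{L^{m+1}}$. Let $Sh$ be the restriction to $B_1$ of the bounded solution of \eqref{inteq} with potential $\eta\beta$. By Theorem \ref{global}(i), $S$ maps $L^{m+1}(B_1)$ boundedly to $L^\infty(B_1)$. By (ii), it extends to a bounded operator from $L^1(B_1)$ to $L^{(m+1)/m}(B_1)$. The Riesz--Thorin theorem then gives
\[
\|Sh\|_{L^{p_{k+1}}}\le C\|h\|_{L^{p_k}}\quad(0\le k\le m),\qquad\frac1{p_k}=1-\frac k{m+1}.
\]
Moreover, let $h\in L^1(B_1)$ and let $u$ be any solution of the same equation with $|\eta\beta||u|\in L^1$. Then $u=Sh$ on $B_1$. To see this, take bounded $h^n\to h$ in $L^1(B_1)$, and apply (ii) to the difference between $u$ and the bounded solution with datum $h^n$.

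\medskip\noindent{\bf Step 3.} For real-valued $\chi\in C_c^\infty(B_{3/4})$, equation \eqref{eqg} gives
\begin{equation}\label{cut}
\chi\g=E*\big(\eta\beta e_m\,\chi\g+(\p_L\chi)\g\big).
\end{equation}
By Step 2, $\|\chi\g\|_{L^{p_{k+1}}}\le C\|(\p_L\chi)\g\|_{L^{p_k}}$. With $m+1$ nested cut-off functions we pass from $p_0=1$ on $B_{3/4}$ to $p_{m+1}=\infty$ on $B_{1/2}$.
\end{pf}

\begin{pf}{Theorem \ref{mainth}}
After rescaling, Proposition \ref{epsreg} applies on a small ball around any $a\in U$. Hence $\g\in L^\infty_{loc}(U)$. The statement on $\nabla\f$ now follows from the Calder\'on--Zygmund estimate in $L^{(m,2)}$.

For the continuity, let $u=\chi\g$, where $\chi=1$ near $a$ and $\chi$ has small support. Then $G=\p_Lu$ satisfies $\|G\|_\Q<\infty$. We apply Lemma \ref{key} with $h=0$. For small $s$ and a.e.\ $x\in B_s(a)$ it gives
\[
\big||\g(x)|-|u_s(x)|\big|\le C\|u\|_{L^\infty}\|A\one_{B_{2s}(a)}\|_\K+C\|\beta\one_{B_{2s}(a)}\|_\Q\|G\|_\Q.
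\]
The right-hand side tends to $0$ with $s$, and each $u_s$ is continuous. So the essential oscillation of $|\g|$ at $a$ is zero. As $a$ is arbitrary, $|\g|=|\f|$ has a continuous representative.
\end{pf}

\section{Counterexamples}\label{examples}

In this section $m\ge3$ and $t=\log(1/|x|)$, and a dot denotes $d/dt$. Recall that for $0<k<m$ and $q<\infty$, the function $|x|^{-k}t^{-\sigma}$ belongs to $L^{(m/k,q)}$ near $0$ exactly when $\sigma q>1$. Logarithmic profiles of this kind go back, for scalar equations, to \cite{JMV} and earlier; the size $|x|^{-1}t^{-1/2}$ of the potential also occurs in \cite{MS2}.

\subsection{Real Radial Potentials}

A real-valued $\beta$ satisfies $\curl\beta=0$ trivially. If it is also radial, the usual radial ansatz for Dirac equations reduces \eqref{main} to an ordinary differential system.

\begin{Lm}\label{radial}
Let $\theta$ be Lipschitz on $[T,\infty)$, and set
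\[
R(t)=\exp\Big((m-1)\int_T^t\sin^2\theta\Big),\qquad b=\dot\theta-(m-1)\sin\theta\cos\theta.
\]
Assume that $e^{-(m-1)t}R\to0$ and $\int_T^\infty e^{-(m-1)t}|b|R\,dt<\infty$. Then
\[
\beta=\frac{b(t)}{|x|},\qquad\f=\Big(R\cos\theta,\ \frac x{|x|}R\sin\theta\Big)
\]
is a solution of \eqref{main} in $B_{e^{-T}}$, and $|\f|=R$.
\end{Lm}

\begin{pf}{Lemma \ref{radial}}
For real functions $X(t)$ and $Y(t)$ we have
\[
\p_LX=-\frac{\hat x}{|x|^2}\dot X,\qquad\p_L\Big(\frac x{|x|}Y\Big)=\frac{(m-1)Y-\dot Y}{|x|}.
\]
So away from the origin \eqref{main} reads $\dot X=-bY$, $\dot Y=(m-1)Y+bX$. These equations hold for $X=R\cos\theta$, $Y=R\sin\theta$. By the assumptions, $\f$ and $|\beta||\f|$ are integrable. The boundary term on the sphere of radius $e^{-t}$ is $O(e^{-(m-1)t}R)$ and tends to $0$, so the equation holds across the origin.
\end{pf}

\noindent{\bf Example 1.} Take $\cos\theta=((m-1)t)^{-1/2}$ for $t\ge2$. Then $b=O(t^{-1/2})$ and $\dot b=O(t^{-3/2})$. Lemma \ref{radial} applies, and
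\[
|\f|=c\,|x|^{1-m}t^{-1},\qquad|\beta|\le C|x|^{-1}t^{-1/2},\qquad|\nabla\beta|\le C|x|^{-2}t^{-1/2}.
\]

\noindent{\bf Example 2.} Let $0<\gamma<1-2/q$ and take $\cos\theta=t^{(\gamma-1)/2}$ for $t\ge2$. Lemma \ref{radial} gives
\[
|\f|=c\,|x|^{1-m}\exp\big(-(m-1)t^\gamma/\gamma\big),\qquad|\beta|\le C|x|^{-1}t^{(\gamma-1)/2}.
\]
Here $\beta\in L^{(m,q)}$, and $\f\notin L^p_{loc}$ for $p>m'$. Condition \eqref{orl} holds with $\delta=1$, because $\log(e+|\f|)\le mt$ for large $t$ and $m^\gamma<m/\gamma$. This proves the last assertion of Theorem \ref{orlicz}.

\medskip
For a measurable $F$ on $B_1$ with decreasing rearrangement $F^*$, we write $F^\#(t)=F^*(|B_1|e^{-mt})$ for $t>0$. The $L^{(m/k,q)}(B_1)$ norm of $F$ is comparable to the $L^q(0,\infty)$ norm of $e^{-kt}F^\#(t)$.

\begin{Prop}\label{ri}
Let $w\in L^1(B_1)\setminus L^{(m,2)}(B_1)$. There is a real-valued $\beta$ on $B_{1/e}$ with $\beta^*\le w^*$ for which \eqref{main} has a solution $\f\in L^{m'}(B_{1/e})$ with $|\f(x)|\to\infty$ as $x\to0$.
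\end{Prop}

\begin{pf}{Proposition \ref{ri}}
Let $a(t)=\min(e^{-t}w^\#(t),1)$. As $w^\#$ is nondecreasing, $a(s)\le e\,a(t)$ for $t-1\le s\le t$. We have $\int^\infty a^2=\infty$. Otherwise the last inequality would give $a(t)\to0$, and then $w\in L^{(m,2)}$.

For $t\ge1$ put $\theta(t)=\frac1{me}\int_{t-1}^ta$. Then $\theta,|\dot\theta|\le a/m$, so $|b|\le a$ and $\beta^*\le w^*$. Since $\theta\le1/(me)$ we have $R\le e^{t/2}$, so Lemma \ref{radial} applies and $\f\in L^{m'}$. Since $\theta(t)\ge a(t-1)/(me^2)$, we have $R\to\infty$.
\end{pf}

\subsection{A Potential with Nonzero Curl}

\noindent{\bf Example 3.} Let $T\ge3$ be large, $B=B_{e^{-T}}$ and
\[
\beta=\frac m2\ \frac{x_1e_2-x_2e_1}{|x|^2\,t}\quad\mbox{in }B,
\qquad\mbox{so that}\quad|\beta|\le\frac C{|x|\,t},\quad|\nabla\beta|\le\frac C{|x|^2t}.
\]
We construct a solution of \eqref{eqg} in $B$ whose modulus is comparable to $|x|^{1-m}t^{-1}$ near $0$. The method is the classical one of asymptotic integration. Multiplication by $\tau=e_1e_2e_m$ is symmetric, and $\tau^2=1$. Since $e_mx=\hat xe_m$, and $(x_1e_2-x_2e_1)\hat x$ has mean $\frac2me_1e_2$ on the unit sphere,
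\begin{equation}\label{mean}
e^{-mt}\int_{S^{m-1}}(\beta e_mE)(e^{-t}\omega)\,d\omega=\frac\tau t.
\end{equation}

For $h\in L^1(B)$, extended by zero, let $\mathcal Rh(x)=E*h(x)-E(x)\int_{|y|<|x|}h$. For $2\le\sigma\le3$, with $C$ independent of $T$,
\begin{equation}\label{Rest}
|h|\le|x|^{-m}t^{-\sigma}\ \mbox{ in }B\quad\Longrightarrow\quad|\mathcal Rh|\le C|x|^{1-m}t^{-\sigma}\ \mbox{ in }B.
\end{equation}
Indeed, for $|y|<|x|/2$ we use $|E(x-y)-E(x)|\le C|y||x|^{-m}$. For $|x|/2\le|y|\le2|x|$ we use $|h(y)|\le C|x|^{-m}t^{-\sigma}$. The remaining region contributes at most $C\int_{|x|}^{e^{-T}}r^{-m}\log^{-\sigma}(1/r)\,dr$. This is at most $C|x|^{1-m}t^{-\sigma}$, because $r^{-1}\log^{-\sigma}(1/r)$ decreases on $(0,e^{-T})$ and $m\ge3$.

Let $\mathcal X$ be the Banach space of maps $w\colon B\to\Cl_m$ with $\|w\|=\operatorname{ess\,sup}|x|^{m-1}t^{3/2}|w|<\infty$. For $w\in\mathcal X$ put
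\begin{gather*}
k_w(t)=e^{-mt}\int_{S^{m-1}}(\beta e_mw)(e^{-t}\omega)\,d\omega,\qquad
c_w(t)=\frac{1+\tau}t+\int_t^\infty e^{\tau\log(s/t)}k_w(s)\,ds,\\
\g_w(x)=E(x)\,c_w(t)+w(x).
\end{gather*}
We have $|k_w|\le Ct^{-5/2}\|w\|$, and $e^{\tau\log(s/t)}$ has operator norm $s/t$. Hence $|c_w-(1+\tau)/t|\le Ct^{-3/2}\|w\|$. By \eqref{Rest} with $\sigma=2$ and $\sigma=5/2$, the affine map $w\mapsto\mathcal R(\beta e_m\g_w)$ sends $\mathcal X$ to itself and has Lipschitz constant at most $C/T$. For large $T$ it has a fixed point $w$.

By \eqref{mean}, the functions $c_w(t)$ and $\int_{|y|<e^{-t}}\beta e_m\g_w$ have the same derivative $-\tau c_w/t-k_w$. Both vanish at infinity, so they are equal. The fixed point equation thus becomes $\g_w=E*(\one_B\,\beta e_m\g_w)$ in $B$. Hence $\g_w$ solves \eqref{eqg} in $B$, and
\[
\g_w=E(x)\,\frac{1+\tau}t+O\big(|x|^{1-m}t^{-3/2}\big).
\]

\subsection{Solutions on the Whole Space}

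\begin{pf}{Theorem \ref{counter}}
Let $(\tilde\beta,\tilde\g)$ be the local solution of \eqref{eqg} given by Example 1 in case (a), and by Example 3 in case (b). In both cases $\tilde\beta\in L^m$ and $\tilde\g$ is bounded away from any neighbourhood of the origin. Near the origin, $\tilde\g\in L^p$ exactly when $p\le m'$.

Choose cut-off functions $\chi,\eta$ supported in a small ball $B_\rho$, with $\chi=1$ near $0$ and $\eta=1$ on the support of $\chi$. With $N=2^m=\dim\Cl_m$, set
\[
\beta=\sum_{k=0}^N(\eta\tilde\beta)(\cdot-ke_0),\qquad u^k=(\chi\tilde\g)(\cdot-ke_0).
\]
This $\beta$ belongs to the required class; in case (a) it is real-valued. We have $\p_Lu^k=\beta e_mu^k+h^k$ with $h^k\in L^\infty_c$, and $E*h^k\in L^2(\R^m)$.

For small $\rho$ the norm $\|\beta\|_{L^m}$ is small. By the H\"older and Hardy--Littlewood--Sobolev inequalities, $w\mapsto E*(\beta e_mw)$ is then a contraction on $L^2(\R^m)$. So there are $w^k\in L^2$ with $w^k=E*(\beta e_mw^k+h^k)$, and $\g^k=u^k-w^k$ satisfies $\g^k=E*(\beta e_m\g^k)$.

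The $N+1$ elements $\int\beta e_m\g^k$ of $\Cl_m$ are linearly dependent. Hence some nontrivial real combination $\g=\sum a_k\g^k$ has $\int\beta e_m\g=0$. Then $\g=O(|x|^{-m})$ at infinity, and $\g\in L^{m'}(\R^m)$. If $a_k\neq0$, then near $ke_0$ the map $\g$ differs from $a_ku^k$ by an $L^2$ function. As $m'<2$, it lies in no $L^p_{loc}$ with $p>m'$.
\end{pf}

\section{The Case of Lorentz Index \texorpdfstring{$q>2$}{q>2}}

We use the H\"older and convolution inequalities of O'Neil \cite{ON}. They give
\begin{equation}\label{contr}
\|I_\alpha(F_1F_2)\|_{L^p}\le C(m,\alpha,p)\,\|F_1\|_{L^{(m/\alpha,\infty)}}\|F_2\|_{L^p},\qquad\frac m{m-\alpha}<p<\infty,
\end{equation}
and $(I_\alpha F)^*(\sigma)\le C\int_0^\infty\max(\sigma,\sigma')^{\alpha/m-1}F^*(\sigma')\,d\sigma'$. The last kernel is nonincreasing in $\sigma'$, and $\int_0^\sigma(F_1F_2)^*\le\int_0^\sigma F_1^*F_2^*$. So for $F_1$ supported in $B_1$, in the notation of Section \ref{examples},
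\begin{equation}\label{oneil}
\big(I_\alpha(F_1F_2)\big)^\#(t)\le C_1\int_0^\infty e^{(m-\alpha)\min(t,s)-ms}F_1^\#(s)F_2^\#(s)\,ds,\qquad\alpha=1,2.
\end{equation}
Here $C_1=C_1(m)$, and functions are restricted to $B_1$ before being rearranged.

\begin{pf}{Theorem \ref{orlicz}}
Sharpness was shown in Example 2. For the positive part, the solutions of the adjoint equation may now be unbounded, and we estimate their growth.

\medskip\noindent{\bf Step 1. Localization.} After a translation and a dilation we may assume that $\overline{B_1}\subset U$ and $\|\beta\|_{L^{(m,q)}(B_1)}\le\eps$, where $\eps$ will be chosen in terms of $m,q,\delta$. Take $\eta,\chi$ as in \eqref{cut}, and from now on write $\beta$ for $\eta\beta$. Then $\beta$ and $\curl\beta$ are supported in $B_1$, with $L^{(m,q)}$ norms at most $C\eps$. Here $C$ depends only on $m,q$. The letter $M$ denotes finite constants which may depend on all the data.

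The map $u=\chi\g$ solves \eqref{inteq} with $h=(\p_L\chi)\g\in L^{m'}_c$. By \eqref{contr} the same equation has a solution $w\in L^{m/(m-2)}(\R^m)$. The difference $z=u-w$ satisfies $z=E*G$ with $G=\beta e_mz$. We shall show that $z=0$.

By \eqref{orl} and Chebyshev's inequality,
\[
e^{-mt}\,u^\#(t)^{m'}\exp\big(\delta\log^\gamma(e+u^\#(t))\big)\le M.
\]
Distinguishing whether $u^\#(t)\ge e^t$ or not, we get $u^\#(t)\le Me^{(m-1)t-ct^\gamma}$ with $c=\delta/m'$. As $w^\#(t)\le Me^{(m-2)t}$, the same bound holds for $z^\#$. Since $\beta^\#(t)\le Me^t$, \eqref{oneil} gives
\begin{equation}\label{IG}
(I_1G)^\#(t)\le M\int_0^\infty e^{(m-1)\min(t,s)-cs^\gamma}ds\le Me^{(m-1)t-ct^\gamma/2}.
\end{equation}

\medskip\noindent{\bf Step 2. A differential inequality.} Let $\psi\in C_c^\infty(\R^m,\Cl_m)$. For small $\eps$, \eqref{contr} provides a solution $v\in L^2\cap L^{10m}$ of \eqref{adj}. Since $\beta\in L^{5/2}$ and $v\in L^{10}$, we have $H\in L^2$ and thus $v\in W^{1,2}$. Moreover $\Delta v=\overline\p_LH$. By Leibniz' rule and \eqref{sym},
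\[
\langle\overline\p_L(\hat\beta e_mv),v\rangle=\sum_{j=0}^{m-1}\langle e_j\hat\beta e_m\p_{x_j}v,v\rangle-\sum_{1\le i<j\le m-1}(\curl\beta)_{ij}\langle e_ie_je_mv,v\rangle.
\]
This identity holds in $\mathcal D'$ for smooth $v$. It extends by density to $v\in W^{1,2}\cap L^{10}$, because $\beta,\curl\beta\in L_c^{5/2}$. Now $\frac12\Delta|v|^2=|\nabla v|^2+\langle\Delta v,v\rangle$, so Young's inequality gives
\[
-\Delta|v|^2\le C\big(|\beta|^2+|\curl\beta|\big)|v|^2+2|\overline\p_L\psi||v|.
\]
The Newtonian potential of the last term is bounded, and $v\to0$ at infinity. By the maximum principle,
\begin{equation}\label{sub}
|v|^2\le M+\mathcal T(|v|^2),\qquad\mathcal TF=I_2(WF),\quad W=C\big(|\beta|^2+|\curl\beta|\big).
\end{equation}

\medskip\noindent{\bf Step 3. Growth of $v$.} We have $\|W\|_{L^{(m/2,q/2)}}\le C\eps$. So $a(t)=e^{-2t}W^\#(t)$ satisfies $\|a\|_{L^{q/2}}+\|a\|_{L^\infty}\le C\eps$. Take $\eps$ so small that $8C_1\|a\|_{L^\infty}\le1$, and put $\omega(t)=\exp(4C_1\int_0^ta)$. Then $\omega(s)\le\omega(t)e^{(s-t)/2}$ for $s\ge t$. If $F^\#\le\omega$, then \eqref{oneil} and $m\ge3$ give
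\[
(\mathcal TF)^\#(t)\le C_1\int_0^ta\,\omega\,ds+C_1\int_t^\infty e^{-(s-t)}a\,\omega\,ds\le\frac{\omega(t)}4+\frac{\omega(t)}4.
\]
With $M$ from \eqref{sub}, define $F_0=0$ and $F_{k+1}=M+\mathcal TF_k$ on $B_1$. This sequence increases, and $F_k^\#\le2M\omega$ by induction. Iterating \eqref{sub} gives $|v|^2\le F_k+\mathcal T^k(|v|^2)$. For small $\eps$ the last term tends to $0$ in $L^4$, by \eqref{contr}. Hence $|v|^2\le\sup_kF_k$ a.e.\ in $B_1$. Finally $\int_0^ta\le\|a\|_{L^{q/2}}\,t^{1-2/q}$, so that
\begin{equation}\label{vgrowth}
v^\#(t)\le Me^{C\eps t^\gamma}.
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.} Choose $\eps$ with $C\eps<c/2$. None of the conditions on $\eps$ depends on $\psi$. By \eqref{IG} and \eqref{vgrowth},
\[
\int|\beta||v|\,I_1G\,dx\le M\int_0^\infty e^{(C\eps-c/2)t^\gamma}dt<\infty.
\]
Thus \eqref{fub} applies to $G$ and $H$. The terms containing $\beta$ cancel as in \eqref{dual}, and we get $\int\langle z,e_m\psi\rangle=0$. Therefore $z=0$. As the centre of the ball was arbitrary, $\g\in L^{m/(m-2)}_{loc}(U)$.

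The rest is the usual subcritical iteration. Suppose that $\g\in L^p_{loc}(U)$ with $p>m'$, and let $p<\tilde p<\infty$ with $1/\tilde p\ge1/p-1/m$. Then $E*h\in L^p\cap L^{\tilde p}$. If we localize on a small enough ball, $u\mapsto E*(\beta e_mu)$ is a contraction both on $L^p$ and on $L^p\cap L^{\tilde p}$. By uniqueness in $L^p$, $\chi\g\in L^{\tilde p}$. Every finite exponent is reached in finitely many steps.
\end{pf}

\appendix

\section{Clifford Algebra and Dirac Operators}\label{appC}

We give $\Cl_m$ the scalar product for which the products $e_{i_1}\cdots e_{i_k}$ with $1\le i_1<\dots<i_k\le m$, $k\ge0$, are orthonormal. Elements of $\Cl_m$ act by left multiplication. Each $e_i$ with $i\ge1$ is then orthogonal and skew-symmetric.

For a paravector $a\in\R^m$, the transpose of $a$ is $\hat a$. Also $a\hat a=|a|^2$ and $e_ma=\hat ae_m$. It follows that $|a\xi|=|a||\xi|$ and that $ae_m$ is skew-symmetric. For $a,b\in\R^m$, the product $ab$ is a paravector plus $\sum_{1\le i<j}(a_ib_j-a_jb_i)e_ie_j$. Hence
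\begin{equation}\label{sym}
\langle a\,b\,e_m\xi,\xi\rangle=\sum_{1\le i<j\le m-1}(a_ib_j-a_jb_i)\,\langle e_ie_je_m\xi,\xi\rangle,\qquad\xi\in\Cl_m.
\end{equation}

The operator $\overline\p_L=\sum_{j=0}^{m-1}e_j\p_{x_j}$ satisfies $\overline\p_L\p_L=\p_L\overline\p_L=\Delta$. We have $E=\overline\p_L\Gamma$, where $\Gamma$ is the fundamental solution of $\Delta$. So $\p_L(E*G)=G$ and $u=E*\p_Lu$ for compactly supported $G$ and $u$. Since $E$ is odd and paravector-valued, Fubini's theorem gives
\begin{equation}\label{fub}
\int\langle G,e_m(E*H)\rangle=-\int\langle E*G,e_mH\rangle\qquad\mbox{whenever }\int|H|\,I_1G<\infty.
\end{equation}

\section{The Quadratic Kato Norm}\label{appQ}

Set $\E(F,G)=\int|F|\,I_1G$, $\E(F)=\E(F,F)$ and $\vartheta_F(x,r)=r^{1-m}\int_{B_r(x)}|F|$. By Fubini's theorem,
\begin{equation}\label{Qform}
\|F\|_\Q^2=(m-1)\sup_x\int_0^\infty r^{-m}\,\E(F\one_{B_r(x)})\,dr.
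\end{equation}
The composition formula for Riesz potentials gives $\E(F,G)=c_m\int I_{1/2}F\cdot I_{1/2}G$. Hence $\E(F,G)^2\le\E(F)\E(G)$, and $\|\cdot\|_\Q$ is a norm which satisfies Minkowski's integral inequality. It is translation invariant and monotone in $|F|$.

Clearly $\vartheta_F(x,r)^2\le Cr^{1-m}\E(F\one_{B_r(x)})$ and $\vartheta_F(x,r)^2\le C\int_r^{2r}\vartheta_F(x,s)^2\,ds/s$. Therefore
\begin{equation}\label{theta}
\sup_{r>0}\vartheta_F(x,r)^2+\int_0^\infty\vartheta_F(x,r)^2\,\frac{dr}r\le C\|F\|_\Q^2,
\end{equation}
and $\vartheta_F(x,r)\to0$ as $r\to0$ if $\|F\|_\Q<\infty$. A decomposition into dyadic annuli gives
\begin{equation}\label{Pr}
P_r*|F|(x)\le C\sum_{k\ge0}2^{-k}\vartheta_F(x,2^kr).
\end{equation}

\begin{Lm}\label{embed}
For $m\ge2$ we have $\|F\|_\Q\le\|F\|_\K\le C\|F\|_{L^{(m,1)}}$ and $\|F\|_\Q\le C\|F\|_{L^{(m,2)}}$. For $m\ge3$ we also have $\|F\|_\Q^2\le C\sup I_2(|F|^2)$.
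\end{Lm}

\begin{pf}{Lemma \ref{embed}}
The first inequality follows from $\max(|x-y|,|x-z|)\ge|x-y|$, and the second from $|x|^{1-m}\in L^{(m',\infty)}$. The last follows from \eqref{Qform} and Young's inequality $\E(F\one_{B_r})\le Cr\int_{B_r}|F|^2$.

For the third let $p=2m/(m+1)$, so that $1<p<2\le m$. The Hardy--Littlewood--Sobolev inequality $\E(F)\le C\|F\|_{L^p}^2$ and \eqref{Qform} give
\begin{equation}\label{dini}
\|F\|_\Q^2\le C\sup_x\int_0^\infty\Big(r^{p-m}\int_{B_r(x)}|F|^p\Big)^{2/p}\frac{dr}r
\le C\int_0^\infty\sigma^{2/m}\Big(\frac1\sigma\int_0^\sigma(F^*)^p\Big)^{2/p}\frac{d\sigma}\sigma.
\end{equation}
By Hardy's inequality this is at most $C\int_0^\infty\sigma^{2/m}F^*(\sigma)^2\,d\sigma/\sigma$.
\end{pf}

The inclusions stated in the Introduction follow, since these Lorentz norms are absolutely continuous. For a further example, let $d$ be the distance to a subspace of codimension $2$ and let $\sigma>1/2$. The first inequality in \eqref{dini} shows that $d^{-1}\log^{-\sigma}(1/d)$ belongs to $\Q_{loc}(\{d<1\})$. This function lies in no $L^s_{loc}$ with $s>2$.

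\end{document}
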